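# The error term of the index: arbitrary subcategories, higher dimensions, and K₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jørgensen and Shah proved that the index with respect to a contravariantly finite, rigid subcategory of a triangulated category is additive up to an error term θ. We prove such a formula for every subcategory of every small d-exangulated category. For extriangulated categories, and in particular triangulated ones, we determine the kernel of θ by an exact sequence involving K₁. No enhancement is needed. As an application, we compute the group in which the index takes values, for every subcategory, when there is a bounded weight structure or a bounded t-structure with length heart.

## 1. Introduction

Subcategories are full. Skeletally small categories are tacitly replaced by equivalent small ones. We write $\operatorname{Mod}\mathcal C$ for the additive functors $\mathcal C^{op}\to\mathrm{Ab}$, and $\operatorname{mod}\mathcal C$ for the finitely presented ones.

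### 1.1. Previous results

Let $\mathcal X$ be a subcategory of a triangulated category $\mathcal C$. The group $K_0(\mathcal C,\mathbb E_{\mathcal X})$ is the quotient of the split Grothendieck group $K_0^{sp}(\mathcal C)$ by the elements $[A]-[B]+[C]$ for those triangles $A\to B\to C\xrightarrow{\gamma}\Sigma A$ with $\mathcal C(-,\gamma)|_{\mathcal X}=0$. The index $\operatorname{ind}_{\mathcal X}(C)$ is the class of $C$ in this group.

Suppose that $\mathcal C$ is idempotent complete and $\mathcal X$ is additive, closed under summands, contravariantly finite and rigid. Extending work of Palu [Pa], Jørgensen and Shah [JS, Theorem A] constructed a homomorphism $\theta_{\mathcal X}\colon K_0(\operatorname{mod}\mathcal X)\to K_0(\mathcal C,\mathbb E_{\mathcal X})$ such that every triangle satisfies

$$\operatorname{ind}_{\mathcal X}A-\operatorname{ind}_{\mathcal X}B+\operatorname{ind}_{\mathcal X}C=\theta_{\mathcal X}\big[\operatorname{Im}\mathcal C(-,\gamma)|_{\mathcal X}\big].\tag{1}$$

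The strongest results of this kind that I know are the following.

* Fedele, Jørgensen and Shah [FJS1] removed rigidity, keeping contravariant finiteness.
* Ogawa and Shah [OS] treated certain extension-closed subcategories $\mathcal N$ with abelian localisation $\mathcal C/\mathcal N$. They also showed that the cokernel of θ is $K_0(\mathcal C)$.
* There are versions for cluster tilting subcategories of $(d+2)$-angulated categories [Jø] and of certain extriangulated categories [WWZ].
* There is a version for generating, contravariantly finite subcategories of idempotent complete $d$-exact categories with $d$-kernels [FJS2].

Each of these restricts the subcategory, and none gives a general description of the kernel of θ.

### 1.2. New results

Let $(\mathcal C,\mathbb E,\mathfrak s)$ be a small $d$-exangulated category [HLN], with $d\ge1$. This includes $d$-exact and $(d+2)$-angulated categories. For $d=1$ it means an extriangulated category [NP].

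Each extension $\delta\in\mathbb E(C,A)$ is realised by a complex

$$A=X_{d+1}\to X_d\to\dots\to X_1\to X_0=C.\tag{2}$$

Put $\chi(\delta)=\sum_i(-1)^i[X_i]\in K_0^{sp}(\mathcal C)$. The *defect* of δ is the functor

$$M(\delta)=\operatorname{Im}\big(\mathcal C(-,C)\to\mathbb E(-,A),\ u\mapsto u^*\delta\big).$$

The functors isomorphic to defects form an abelian category $\operatorname{def}\mathbb E\subseteq \operatorname{Mod}\mathcal C$. For a Serre subcategory $\mathcal S$ of it, put

$$\mathbb E_{\mathcal S}=\{\delta: M(\delta)\in\mathcal S\},\qquad K_0(\mathcal C,\mathbb E_{\mathcal S})=K_0^{sp}(\mathcal C)/\langle\chi(\delta):\delta\in\mathbb E_{\mathcal S}\rangle .$$

Let $\operatorname{ind}_{\mathcal S}(C)$ be the class of $C$ in this group. The $\mathbb E_{\mathcal S}$ are exactly the relative $d$-exangulated structures on $\mathcal C$ ([En] for $d=1$, [HMZZ] in general).

An arbitrary subcategory $\mathcal X$ gives the Serre subcategory $\mathcal S_{\mathcal X}=\{M:M|_{\mathcal X}=0\}$. We abbreviate the subscript $\mathcal S_{\mathcal X}$ to $\mathcal X$, which agrees with §1.1.

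**Theorem A.** *Let $\mathcal C$ be any small $d$-exangulated category.*

1. *For every Serre subcategory $\mathcal S\subseteq\operatorname{def}\mathbb E$ there is a unique homomorphism $\theta_{\mathcal S}\colon K_0(\operatorname{def}\mathbb E/\mathcal S)\to K_0(\mathcal C,\mathbb E_{\mathcal S})$ such that every realisation (2) satisfies*
$$\sum_{i=0}^{d+1}(-1)^i\operatorname{ind}_{\mathcal S}(X_i)=\theta_{\mathcal S}[M(\delta)].$$
*Its cokernel is $K_0(\mathcal C,\mathbb E)$.*
2. *If $\mathcal X$ is additive and contravariantly finite, restriction $\operatorname{def}\mathbb E/\mathcal S_{\mathcal X}\to\operatorname{Mod}\mathcal X$ is exact and fully faithful. If moreover $\mathcal C$ is $(d+2)$-angulated, the essential image is $\operatorname{mod}\mathcal X$.*
3. *Without contravariant finiteness, the error term need not be determined by the isomorphism class of $M(\delta)|_{\mathcal X}$. This happens already for a rigid subcategory of an idempotent complete triangulated category.*

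Parts 1 and 2 contain formula (1) as proved in [JS] and [FJS1]. Part 3 shows that, in general, the Serre quotient cannot be replaced by a full subcategory of $\operatorname{Mod}\mathcal X$. Under the extra hypotheses of [FJS2], θ is defined there on all of $K_0(\operatorname{mod}\mathcal X)$. Here it is defined on the modules that occur in error terms.

In §3 we define $K_1$ of an extriangulated category by the Muro–Tonks presentation. It is Quillen's $K_1$ for exact categories and Breuning's $K_1$ for triangulated categories.

**Theorem B.** *For every small extriangulated category and every Serre subcategory $\mathcal S\subseteq\operatorname{def}\mathbb E$, there is an exact sequence*

$$K_1(\mathcal C,\mathbb E_{\mathcal S})\to K_1(\mathcal C,\mathbb E)\xrightarrow{\beta}K_0(\operatorname{def}\mathbb E/\mathcal S)\xrightarrow{\theta_{\mathcal S}}K_0(\mathcal C,\mathbb E_{\mathcal S})\to K_0(\mathcal C,\mathbb E)\to0.$$

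*In particular, in the setting of [JS] or [FJS1], there is an exact sequence*

$$K_1(\mathcal C,\mathbb E_{\mathcal X})\to K_1(\mathcal C)\to K_0(\operatorname{mod}\mathcal X)\xrightarrow{\theta_{\mathcal X}}K_0(\mathcal C,\mathbb E_{\mathcal X})\to K_0(\mathcal C)\to0.$$

The choice $\mathcal S=0$ gives the split structure, for which we write $K_i^{sp}(\mathcal C)$ and $\theta_{sp}$. Define

$$W(\mathcal C)=W(\mathcal C,\mathbb E)=\operatorname{Coker}\big(K_1^{sp}(\mathcal C)\to K_1(\mathcal C,\mathbb E)\big).$$

The map in this definition factors through every $K_1(\mathcal C,\mathbb E_{\mathcal S})$. Theorem B therefore gives $W(\mathcal C)\cong\operatorname{Ker}\theta_{sp}$ and exact sequences

$$W(\mathcal C,\mathbb E_{\mathcal S})\to W(\mathcal C,\mathbb E)\to\operatorname{Ker}\theta_{\mathcal S}\to0.\tag{3}$$

So one group controls the kernels for all subcategories.

**Theorem C.** *Suppose that $\mathcal C$ is one of the following:*

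* *(a) an extriangulated category in which every object has a finite projective resolution;*
* *(b) a triangulated category with a bounded weight structure;*
* *(c) a triangulated category with a bounded t-structure whose heart is a length category.*

*Then $W(\mathcal C)=0$, every $\theta_{\mathcal S}$ is split injective, and*

$$K_0(\mathcal C,\mathbb E_{\mathcal S})\cong K_0(\operatorname{def}\mathbb E/\mathcal S)\oplus K_0(\mathcal C,\mathbb E).$$

*In cases (b) and (c), every contravariantly finite additive subcategory $\mathcal X$ thus satisfies*

$$K_0(\mathcal C,\mathbb E_{\mathcal X})\cong K_0(\operatorname{mod}\mathcal X)\oplus K_0(\mathcal C).$$

Case (b) includes $K^b(\operatorname{proj}R)$ for every ring $R$, finite spectra, and every triangulated category with a silting subcategory [Bo]. Case (c) includes $D^b(\operatorname{mod}\Lambda)$ for every Artin algebra Λ.

**Theorem D.** *Let $\mathcal T$ be an $n$-cluster tilting subcategory, $n\ge2$, of an idempotent complete triangulated category $\mathcal C$. There is an exact sequence*

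$$0\to W(\mathcal C)\to K_0(\operatorname{mod}\mathcal T)\xrightarrow{\theta_{\mathcal T}}K_0^{sp}(\mathcal T)\to K_0(\mathcal C)\to0.$$

*Hence $\operatorname{Ker}\theta_{\mathcal T}$ is independent of $\mathcal T$ and $n$, and it surjects onto $\operatorname{Ker}\theta_{\mathcal X}$ for every subcategory $\mathcal X$ of $\mathcal C$.*

The right exact part of this sequence is in [OS]. The statements about the kernel are new.

### 1.3. Related ideas

Working over all of $\mathcal C$ and then passing to a Serre quotient is the strategy of [FJS1], following [CGMZ]; see also [Nk]. The mapping cone identity for χ used below is familiar for $d=1$; see for instance [ZZ, Lemma 2.2]. The point here is that this identity and its dual give a complete presentation of $K_0(\operatorname{def}\mathbb E)$.

For an exact ∞-category, the acyclic objects carry a bounded t-structure whose heart consists of defects; see [RSW], [SW] and the work of Neeman and Efimov cited there. With Barwick's theorem of the heart [Ba], this leads to an analogue of Theorem B for the K-theory of an enhancement. I claim no novelty for that analogue. Theorem B uses only the extriangulated category, so it also applies when no enhancement exists, as in [MSS].

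## 2. The universal error term

In a realisation (2), call the first map an *inflation of δ* and the last a *deflation of δ*. We use only the following parts of the definition of a $d$-exangulated category [HLN, §2].

* **(F1)** Any two realisations of δ are homotopy equivalent complexes.
* **(F2)** If $p$ is a deflation of δ, then $u^*\delta=0$ if and only if $u$ factors through $p$.
* **(F3)** The identity $1_A$ is an inflation of $0\in\mathbb E(0,A)$.
* **(F4)** (Axiom EA2.) Let $X$ realise $\delta\in\mathbb E(C,A)$, with deflation $p$. Let $c\colon C'\to C$, and let $X'$ realise $c^*\delta$, with inflation $x$. There is a chain map $X'\to X$ with end components $1_A$ and $c$ whose cone
$$X'_d\to X'_{d-1}\oplus X_d\to\dots\to X'_0\oplus X_1\xrightarrow{(c,\,p)}X_0$$
realises $x_*\delta$.
* **(F4ᵒᵖ)** Dually, let $a\colon A\to A'$, and let $X''$ realise $a_*\delta$, with deflation $y$. Then $y^*\delta$ is realised by a complex
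$$X_{d+1}\to X''_{d+1}\oplus X_d\to\dots\to X''_2\oplus X_1\to X''_1 .$$

That defects form an abelian category is known [En, HMZZ]. We include the proof because we need the explicit sequences.

**Lemma 2.1.** *In the notation of (F4) and (F4ᵒᵖ), the sequences*

$$0\to M(c^*\delta)\to M(\delta)\xrightarrow{x_*}M(x_*\delta)\to0,\tag{4}$$

$$0\to M(y^*\delta)\to M(\delta)\xrightarrow{a_*}M(a_*\delta)\to0\tag{5}$$

*are exact. The subcategory $\operatorname{def}\mathbb E$ is closed under finite sums, kernels and cokernels in $\operatorname{Mod}\mathcal C$.*

*Proof.* The left maps are inclusions and the right maps are onto.

By (F2) and (F4), $x_*u^*\delta=0$ if and only if $u=cv+pv'$ for some $v,v'$. In that case $u^*\delta=v^*c^*\delta$, since $p^*\delta=0$. This proves (4). By (F2), $a_*u^*\delta=0$ if and only if $u$ factors through $y$. This proves (5).

We have $M(\delta)\oplus M(\delta')\cong M(\delta\oplus\delta')$. Let $\varphi\colon M(\delta)\to M(\delta')$ be a morphism and put $\varepsilon=\varphi(\delta)$. Then $\varepsilon=c^*\delta'$ for some $c$, and $\varphi(u^*\delta)=u^*\varepsilon$ for all $u$. So φ has image $M(c^*\delta')$, and its cokernel is a defect by (4). By (F2), its kernel is $M(y^*\delta)$, where $y$ is a deflation of ε. ∎

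**Definition 2.2.** A function $w$ from the set of all extensions to an abelian group $G$ is *additive* if

* **(A1)** $w(\delta)=w(c^*\delta)+w(x_*\delta)$ whenever $x$ is an inflation of $c^*\delta$;
* **(A2)** $w(\delta)=w(a_*\delta)+w(y^*\delta)$ whenever $y$ is a deflation of $a_*\delta$.

By Lemma 2.1, the function $\delta\mapsto[M(\delta)]$ is additive. It is the universal such function.

**Proposition 2.3.** *Every additive function $w$ vanishes on zero extensions. If $w$ vanishes on $\mathbb E_{\mathcal S}$, there is a unique homomorphism $\bar w\colon K_0(\operatorname{def}\mathbb E/\mathcal S)\to G$ with $\bar w[M(\delta)]=w(\delta)$ for all δ.*

*Proof.* **Step 1: zero extensions.** Apply (A1) to $0\in\mathbb E(0,A)$ with $c=1_0$ and $x=1_A$, as (F3) allows. This shows that $w$ vanishes on $\mathbb E(0,A)$ for all $A$. Apply (A1) to the same extension with $c\colon C\to0$. This shows that $w$ vanishes on $0\in\mathbb E(C,A)$.

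**Step 2: $w(\delta)$ depends only on the isomorphism class of $M(\delta)$.** Let $\delta\in\mathbb E(C,A)$ and $\delta'\in\mathbb E(C',A')$, and let $\varphi\colon M(\delta)\to M(\delta')$ be an isomorphism. Write
$$\varepsilon=\varphi(\delta)=c^*\delta'\in\mathbb E(C,A'),$$
and let $x$ be an inflation of ε. Since φ is onto, $M(\varepsilon)=M(\delta')$. By (4), $M(x_*\delta')=0$, so $x_*\delta'=0$. Thus (A1) gives $w(\delta')=w(\varepsilon)$.

Since φ is injective, $u^*\delta=0$ if and only if $u^*\varepsilon=0$. Consider
$$\rho=(\delta,\varepsilon)\in\mathbb E(C,A\oplus A').$$
Its pushout along the first projection is δ. A deflation $y$ of δ satisfies $y^*\delta=0$, hence $y^*\varepsilon=0$, hence $y^*\rho=0$. So (A2) gives $w(\rho)=w(\delta)$. Symmetrically, $w(\rho)=w(\varepsilon)$. Therefore $w(\delta)=w(\delta')$.

**Step 3: exact sequences.** Let $0\to L\to M(\delta)\to N\to0$ be exact in $\operatorname{def}\mathbb E$. The functor $L$ is generated by one element, so its image is $M(c^*\delta)$ for some $c$. The sequence is therefore isomorphic to (4). By (A1), $w$ defines a homomorphism on $K_0(\operatorname{def}\mathbb E)$.

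Finally, $K_0(\operatorname{def}\mathbb E/\mathcal S)$ is the quotient of $K_0(\operatorname{def}\mathbb E)$ by the classes of objects of $\mathcal S$ [We, Theorem II.6.4]. So the homomorphism descends. It is unique because the classes $[M(\delta)]$ generate. ∎

### Proof of Theorem A(1)

Consider a bounded complex with differential $t$ and contracting homotopy $h$. The endomorphism $(t+h)^2=1+h^2$ of the sum of its terms is invertible, since $h$ is nilpotent. So $t+h$ identifies the sum of the even terms with the sum of the odd terms. Applying this to the cone of a homotopy equivalence and using (F1), we see that $\chi(\delta)$ is well defined.

Taking alternating sums of the terms in (F4) and (F4ᵒᵖ) gives

$$\chi(x_*\delta)=\chi(\delta)-\chi(c^*\delta),\qquad\chi(y^*\delta)=\chi(\delta)-\chi(a_*\delta).$$

Thus χ is additive. Its composite with the projection to $K_0(\mathcal C,\mathbb E_{\mathcal S})$ vanishes on $\mathbb E_{\mathcal S}$, so Proposition 2.3 gives $\theta_{\mathcal S}$. The image of $\theta_{\mathcal S}$ is generated by the classes of all $\chi(\delta)$, so the cokernel is $K_0(\mathcal C,\mathbb E)$. ∎

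### Proof of Theorem A(2)

Restriction is exact with kernel $\mathcal S_{\mathcal X}$. It therefore induces an exact faithful functor on the Serre quotient.

Let $\delta\in\mathbb E(C,A)$, and let $c$ be a right $\mathcal X$-approximation of $C$. The inclusion $M(c^*\delta)\subseteq M(\delta)$ is an equality on $\mathcal X$, so it is invertible in the quotient. We may therefore assume $C\in\mathcal X$.

To prove fullness, take $\varphi\colon M(\delta)|_{\mathcal X}\to M(\delta')|_{\mathcal X}$ and put $\rho=(\delta,\varphi(\delta))$. Then $M(\rho)\subseteq M(\delta)\oplus M(\delta')$, and $M(\rho)|_{\mathcal X}$ is the graph of φ. The projection $q_1\colon M(\rho)\to M(\delta)$ is therefore invertible in the quotient. If $q_2$ is the other projection, then $q_2q_1^{-1}$ restricts to φ.

Let $X_1\to C$ be a deflation of δ, and let $X\to X_1$ be a right $\mathcal X$-approximation. Then
$$\mathcal X(-,X)\to\mathcal X(-,C)\to M(\delta)|_{\mathcal X}\to0$$
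is exact, so the image lies in $\operatorname{mod}\mathcal X$. In a $(d+2)$-angulated category every morphism is a deflation, so every finitely presented $\mathcal X$-module occurs. ∎

### Proof of Theorem A(3)

Let $k\subset K$ be a field extension of infinite degree. Define a category $\mathcal P$ as follows.

* An object is a $k$-vector space $V$ with a subspace $V'$ of finite codimension, whose $k$-structure is extended to that of a finite-dimensional $K$-vector space.
* A morphism is a $k$-linear map that restricts to a $K$-linear map of the subspaces.

Every object is a finite sum of copies of $P=(k,0)$ and $Q=(K,K)$. The category $\mathcal P$ is equivalent to the finitely generated projective modules over the triangular matrix ring $\operatorname{End}(P\oplus Q)$. Hence $\mathcal C=K^b(\mathcal P)$ is idempotent complete.

The subcategory $\mathcal X=\operatorname{add}P$ is rigid. Its modules are $k$-vector spaces, and $\mathcal C(-,V)|_{\mathcal X}$ corresponds to $H^0(V)$.

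For a complex $V$, the kernel of $H^0(V')\to H^0(V)$ is a quotient of $H^{-1}(V/V')$. It is finite-dimensional over $k$, so it contains no nonzero $K$-subspace. Consequently, if a morphism γ has $H^0(\gamma)=0$, its restriction γ′ to the subcomplexes has $H^0(\gamma')=0$. The long exact cohomology sequence now shows that

$$\mu(V)=\sum_{i\le0}(-1)^i\dim_KH^i(V')$$

defines a homomorphism $K_0(\mathcal C,\mathbb E_{\mathcal X})\to\mathbb Z$.

For $m=1,2$, consider the triangle $\Sigma^{-1}Q^m\to0\to Q^m\xrightarrow{1}Q^m$. The restricted defects are $K$ and $K^2$, which are isomorphic $k$-vector spaces. But μ takes the values 1 and 2 on the two error terms. ∎

## 3. The kernel of the error term

From now on $d=1$. A *triangle* is a realisation $A\to B\to C$ together with its extension δ.

### 3.1. Octahedra

An *octahedron* consists of four triangles

$$\Delta_1\colon A\xrightarrow{f}B\xrightarrow{f'}U,\qquad\Delta_2\colon B\xrightarrow{g}C\xrightarrow{g'}Z,$$

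$$\Delta_3\colon A\xrightarrow{gf}C\xrightarrow{h}V,\qquad\Delta_4\colon U\xrightarrow{i}V\xrightarrow{e}Z,$$

with extensions $\delta_1,\dots,\delta_4$, such that

$$if'=hg,\quad eh=g',\quad\delta_1=i^*\delta_3,\quad\delta_4=f'_*\delta_2,\quad f_*\delta_3=e^*\delta_2.$$

Axiom (ET4) of [NP] says that any such $\Delta_1$ and $\Delta_2$ extend to an octahedron. The notion is self-dual: passing to the opposite category interchanges $\Delta_1$ with $\Delta_4$, and $\Delta_2$ with $\Delta_3$.

**Lemma 3.1.** *A function $w$ on extensions is additive if and only if*

1. *it vanishes on zero extensions;*
2. *it takes equal values on isomorphic triangles; and*
3. *$w(\delta_1)+w(\delta_2)=w(\delta_3)+w(\delta_4)$ for every octahedron.*

*Proof.* Let $w$ be additive. Conditions 1 and 2 follow from Proposition 2.3. In an octahedron, $f$ is an inflation of $i^*\delta_3$ and $e$ is a deflation of $f'_*\delta_2$. Hence

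$$w(\delta_3)=w(\delta_1)+w(f_*\delta_3),\qquad w(\delta_2)=w(\delta_4)+w(e^*\delta_2).$$

Since $f_*\delta_3=e^*\delta_2$, condition 3 follows.

Conversely, assume 1–3. Two triangles with the same inflation $f$ are isomorphic, by (ET3) and [NP, Corollary 3.6]. Write $w\langle f\rangle$ for the common value of $w$ on them. For $\Delta_1$ and $\Delta_2$ as above, (ET4) gives

$$w\langle gf\rangle=w\langle f\rangle+w\langle g\rangle\quad\text{whenever }f'_*\delta_2=0.\tag{6}$$

Let $A\xrightarrow{f}B\to C$ realise δ, and let $A\xrightarrow{x}B'\xrightarrow{y}C'$ realise $c^*\delta$. By (F4), there is $b\colon B'\to B$ with $bx=f$ such that
$$g=\begin{pmatrix}-y\\ b\end{pmatrix}\colon B'\to C'\oplus B$$
is an inflation of $x_*\delta$. Since $y_*x_*\delta=0$, equation (6) gives

$$w\langle gx\rangle=w(c^*\delta)+w(x_*\delta).$$

On the other hand $gx=\iota f$, where the inclusion $\iota\colon B\to C'\oplus B$ is an inflation of a zero extension. So (6) also gives $w\langle gx\rangle=w(\delta)$. This proves (A1). Conditions 1–3 are self-dual, so the dual argument proves (A2). ∎

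### 3.2. The group K₁

We write groups additively, even when they are not abelian, and put $[x,y]=-x-y+x+y$.

A *stable quadratic module* is a homomorphism of groups $\partial\colon D_1\to D_0$ together with a homomorphism $\langle-,-\rangle\colon D_0^{ab}\otimes D_0^{ab}\to D_1$, such that

$$\partial\langle x,y\rangle=[y,x],\qquad\langle\partial u,\partial v\rangle=[v,u],\qquad\langle x,y\rangle+\langle y,x\rangle=0.$$

These axioms imply that $D_0$ is nilpotent of class at most two, and that $\operatorname{Ker}\partial$ and $\operatorname{Coker}\partial$ are abelian groups. Put $u^x=u+\langle x,\partial u\rangle$, so that $\partial(u^x)=-x+\partial u+x$. Stable quadratic modules can be defined by generators and relations [MT].

Let $D_*(\mathbb E)$ have a generator $[A]$ in degree 0 for each object. In degree 1 it has a generator $[f]$ for each isomorphism $f\colon A\to A'$, and a generator $[\Delta]$ for each triangle $\Delta\colon A\to B\to C$. The relations are as follows.

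* **(R1)** $[0]=0$, $\ \partial[f]=-[A']+[A]$, and $\partial[\Delta]=-[B]+[C]+[A]$.
* **(R2)** $[1_A]=0$, $\ [gf]=[g]+[f]$, and $[A\xrightarrow{1}A\to0]=0=[0\to A\xrightarrow{1}A]$.
* **(R3)** $[b]+[\Delta]=[\Delta']+[a]+[c]^{[A]}$ for each isomorphism $(a,b,c)\colon\Delta\to\Delta'$.
* **(R4)** $[\Delta_2]+[\Delta_1]=[\Delta_3]+[\Delta_4]^{[A]}$ for each octahedron.
* **(R5)** $\langle[A],[B]\rangle=-[B\to A\oplus B\to A]+[A\to A\oplus B\to B]$.

By (R1), $\operatorname{Coker}\partial=K_0(\mathcal C,\mathbb E)$. Define

$$K_1(\mathcal C,\mathbb E)=\operatorname{Ker}\partial .$$

This is functorial for exact functors.

For exact and triangulated categories, this is the presentation in [MT] and [MTW, §1.5] of the target of the universal determinant functor. By those papers, $\operatorname{Ker}\partial$ is naturally Quillen's $K_1$ in the exact case and Breuning's $K_1$ [Br] in the triangulated case. The proof of Theorem B uses only the presentation.

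### 3.3. Proof of Theorem B

Put $\mathbb F=\mathbb E_{\mathcal S}$ and $G=K_0(\operatorname{def}\mathbb E/\mathcal S)$. Let $j\colon D_*(\mathbb F)\to D_*(\mathbb E)$ be the canonical morphism.

**Step 1: $j$ is an isomorphism in degree 0.** Let $N$ be the free nilpotent group of class two on the objects of $\mathcal C$, modulo $[0]$. By (R1), $N\to D_0(\mathbb E)$ is onto.

The identity $N\to N$, with $\langle x,y\rangle=[y,x]$, is a stable quadratic module. Send each $[A]$ to itself, and each generator of degree 1 to the expression prescribed in (R1). Then (R2)–(R5) hold:

* (R2) is immediate;
* both sides of (R3) become $-[B']+[C]+[A]$;
* both sides of (R4) become $-[C]+[Z]+[U]+[A]$;
* both sides of (R5) become $-[B]-[A]+[B]+[A]$.

This gives an inverse $D_0(\mathbb E)\to N$. The same argument applies to $\mathbb F$, so we identify $D_0(\mathbb F)=N=D_0(\mathbb E)$.

**Step 2: the cokernel of $j$ in degree 1 is $G$.** By Step 1, the subgroup $jD_1(\mathbb F)$ contains all brackets, and hence all commutators of $D_1(\mathbb E)$. So
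$$\Gamma=D_1(\mathbb E)/jD_1(\mathbb F)$$
is an abelian group. The group $D_1(\mathbb E)$ is generated by the brackets, the $[f]$ and the $[\Delta]$. The first two kinds vanish in Γ, so the $[\Delta]$ generate Γ.

By (R3), isomorphic triangles have the same class in Γ. In particular, the class of $[\Delta]$ is a function $w(\delta)$ of its extension. This function vanishes on $\mathbb F$, which contains the zero extensions. By (R4), it satisfies the octahedral identity. Lemma 3.1 and Proposition 2.3 therefore give a homomorphism

$$G\to\Gamma,\qquad[M(\delta)]\mapsto[\Delta].$$

Conversely, regard $G\to0$ as a stable quadratic module. The assignments
$$[A]\mapsto0,\qquad [f]\mapsto0,\qquad [\Delta]\mapsto[M(\delta)]$$
respect (R1)–(R5), by Lemmas 2.1 and 3.1. They define a homomorphism $\beta\colon D_1(\mathbb E)\to G$ that kills $jD_1(\mathbb F)$.

The two maps are inverse on generators. Thus β is onto and $\operatorname{Ker}\beta=jD_1(\mathbb F)$.

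**Step 3: exactness.** Let $q\colon N\to N/\partial D_1(\mathbb F)=K_0(\mathcal C,\mathbb F)$ be the projection. Then

$$q\partial=\theta_{\mathcal S}\beta\quad\text{on }D_1(\mathbb E).\tag{7}$$

Indeed, both sides kill brackets and isomorphisms, and they agree on triangles by Theorem A(1). The map β in the theorem is the restriction of β to $K_1(\mathcal C,\mathbb E)$. Consecutive maps in the sequence compose to zero, by Step 2, equation (7) and Theorem A(1).

Let $z\in K_1(\mathcal C,\mathbb E)$ satisfy $\beta z=0$. By Step 2, $z=jz'$ for some $z'\in D_1(\mathbb F)$. By Step 1, $\partial z'=0$. This proves exactness at $K_1(\mathcal C,\mathbb E)$.

Let $m\in G$ satisfy $\theta_{\mathcal S}m=0$, and write $m=\beta z$ with $z\in D_1(\mathbb E)$. By (7), $\partial z=\partial jz'$ for some $z'\in D_1(\mathbb F)$. Then $z-jz'$ lies in $K_1(\mathcal C,\mathbb E)$ and maps to $m$. This proves exactness at $G$.

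Exactness at the last two terms is Theorem A(1). ∎

## 4. Computations

### 4.1. Proof of Theorem C

It suffices to prove that $\theta_{sp}$ is split injective. Indeed, then $W(\mathcal C)=0$, so every $\theta_{\mathcal S}$ is injective by (3). Moreover, $K_0^{sp}(\mathcal C)\to K_0(\mathcal C,\mathbb E)$ then has a section. Its composite with $K_0^{sp}(\mathcal C)\to K_0(\mathcal C,\mathbb E_{\mathcal S})$ is a section of $K_0(\mathcal C,\mathbb E_{\mathcal S})\to K_0(\mathcal C,\mathbb E)$.

**Case (a).** An object $P$ is projective if $\mathbb E(P,-)=0$. A *presentation* of $C$ is a triangle $K\to P\to C$ with $P$ projective. Projectives have projective dimension $\operatorname{pd}=0$. For $m\ge1$, we have $\operatorname{pd}C\le m$ if $C$ has a presentation with $\operatorname{pd}K\le m-1$. The hypothesis is that every object has finite projective dimension. Taking direct sums of triangles shows that $\operatorname{pd}(A\oplus P)\le\operatorname{pd}A$ for projective $P$.

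Let $\pi\in\mathbb E(C,K)$ be the extension of a presentation. We need three observations.

1. Every $\delta\in\mathbb E(C,A)$ has the form $a_*\pi$. This follows from the exact sequence $\mathcal C(K,A)\to\mathbb E(C,A)\to\mathbb E(P,A)=0$ of [NP, Corollary 3.12].
2. If $K'\to P'\to C$ is another presentation, then observation 1 and (F4ᵒᵖ) give a triangle $K\to K'\oplus P\to P'$. It splits, so $K\oplus P'\cong K'\oplus P$. Inductively, the syzygies $\Omega^iC$ are unique up to adding projective summands.
3. A morphism to $C$ factors through $P\to C$ if and only if it factors through some projective. Hence $M(\pi)\cong\underline{\mathcal C}(-,C)$, where $\underline{\mathcal C}$ is the quotient by morphisms factoring through projectives.

Define $\lambda\colon K_0^{sp}(\mathcal C)\to K_0(\operatorname{def}\mathbb E)$ by

$$\lambda(C)=\sum_{i\ge0}(-1)^i\big[\underline{\mathcal C}(-,\Omega^iC)\big].$$

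The sum is finite, independent of choices, and additive on direct sums. It vanishes on projectives, and $\lambda(K)+\lambda(C)=[M(\pi)]$ for each presentation. Therefore

$$r(\delta)=\lambda\chi(\delta)-[M(\delta)]$$

is an additive function that vanishes on presentations.

Let $A\to B\xrightarrow{y}C$ realise δ. We prove $r(\delta)=0$ by induction on $\operatorname{pd}A+\operatorname{pd}B+\operatorname{pd}C$.

If $C$ is projective, then $\delta=0$. Otherwise choose a presentation π with $\operatorname{pd}K<\operatorname{pd}C$, and write $\delta=a_*\pi$. By (F4ᵒᵖ), $y^*\pi$ is realised by
$$K\to A\oplus P\to B,$$
which has a smaller sum of projective dimensions. By (A2) and induction, $r(\delta)=r(\pi)-r(y^*\pi)=0$.

Thus $\lambda\theta_{sp}=\mathrm{id}$.

**Case (b).** A bounded weight structure [Bo] provides extension-closed additive subcategories $\mathcal C_{\ge m}=\Sigma^m\mathcal C_{\ge0}$ and $\mathcal C_{\le m}=\Sigma^m\mathcal C_{\le0}$ with these properties:

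* $\mathcal C_{\ge1}\subseteq\mathcal C_{\ge0}$, $\ \mathcal C_{\le0}\subseteq\mathcal C_{\le1}$, and $\mathcal C(\mathcal C_{\le0},\mathcal C_{\ge1})=0$;
* every $C$ has a triangle $K\to P\to C\to\Sigma K$ with $P\in\mathcal C_{\le0}$ and $K\in\mathcal C_{\ge0}$;
* every object lies in $\mathcal C_{\ge-m}\cap\mathcal C_{\le m}$ for some $m$.

The subcategory $\mathcal D=\mathcal C_{\ge0}$ is extension-closed, hence extriangulated. The objects of $\mathcal D\cap\mathcal C_{\le0}$ are projective in it. Let $C\in\mathcal D\cap\mathcal C_{\le m}$ with $m\ge1$. In the triangle above, closure under extensions gives $P\in\mathcal D\cap\mathcal C_{\le0}$ and $K\in\mathcal D\cap\mathcal C_{\le m-1}$. So $\mathcal D$ satisfies (a).

The function $\delta\mapsto[M(\delta)]\in K_0(\operatorname{mod}\mathcal C)$, with defects taken in $\mathcal C$, is additive on the extensions of $\mathcal D$. By Proposition 2.3, it factors through the Grothendieck group of defects of $\mathcal D$. Composing with the map from case (a) gives $\lambda\colon K_0^{sp}(\mathcal D)\to K_0(\operatorname{mod}\mathcal C)$ such that

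$$\lambda\chi(\delta)=[M(\delta)]\quad\text{for all triangles with terms in }\mathcal D.\tag{8}$$

Put $h(C)=[\mathcal C(-,C)]$. For $C\in\mathcal D$, applying (8) to the triangle $C\to0\to\Sigma C$ gives

$$\lambda(C)+\lambda(\Sigma C)=h(\Sigma C).\tag{9}$$

For arbitrary $C$, choose $m\ge0$ with $\Sigma^mC\in\mathcal D$ and set

$$\lambda(C)=\sum_{i=1}^m(-1)^{i-1}h(\Sigma^iC)+(-1)^m\lambda(\Sigma^mC).$$

By (9), this is independent of $m$. It extends λ to $K_0^{sp}(\mathcal C)$, and (9) now holds for all $C$.

Again put $r(\delta)=\lambda\chi(\delta)-[M(\delta)]$. Let $A\to B\to C\xrightarrow{\delta}\Sigma A$ be a triangle, with rotation $B\to C\to\Sigma A\xrightarrow{\delta'}\Sigma B$. Then $\chi(\delta)+\chi(\delta')=[A]+[\Sigma A]$, and

$$0\to M(\delta)\to\mathcal C(-,\Sigma A)\to M(\delta')\to0$$

is exact. By (9), $r(\delta)+r(\delta')=0$. After enough rotations, all three terms lie in $\mathcal D$, where $r$ vanishes by (8). Hence $r=0$ and $\lambda\theta_{sp}=\mathrm{id}$.

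**Case (c).** Let $\mathcal A$ be the heart, and let $\mathcal A_{ss}$ be its subcategory of semisimple objects. We use two published results.

* By Quillen's dévissage theorem [We, Theorem V.4.1], $K_1(\mathcal A_{ss})\to K_1(\mathcal A)$ is an isomorphism, since every object has a finite filtration with semisimple quotients.
* By Breuning's theorem [Br, Theorem 5.2], restriction identifies determinant functors on a triangulated category with a bounded t-structure with those on its heart. In particular, $K_1(\mathcal A)\to K_1(\mathcal C)$ is an isomorphism.

All short exact sequences in $\mathcal A_{ss}$ split. The composite isomorphism therefore factors through $K_1^{sp}(\mathcal C)$, and so $W(\mathcal C)=0$. By Theorem B, $\theta_{sp}$ is injective. Its cokernel $K_0(\mathcal C)\cong K_0(\mathcal A)$ is free on the simple objects, so it is split injective. ∎

### 4.2. Proof of Theorem D

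The objects of $\mathcal T$ are projective in $(\mathcal C,\mathbb E_{\mathcal T})$. Given $C=L_0$, choose triangles $L_{i+1}\to T_i\to L_i$ in which $T_i\to L_i$ is a right $\mathcal T$-approximation. These are $\mathbb E_{\mathcal T}$-triangles. Their long exact sequences give, by induction on $i$,

$$\mathcal C(\mathcal T,\Sigma^jL_i)=0\qquad(1\le j\le i\le n-1).$$

Hence $L_{n-1}\in\mathcal T$, and $(\mathcal C,\mathbb E_{\mathcal T})$ satisfies Theorem C(a). So $W(\mathcal C,\mathbb E_{\mathcal T})=0$, and (3) gives $W(\mathcal C)\cong\operatorname{Ker}\theta_{\mathcal T}$.

By Theorem A, the domain of $\theta_{\mathcal T}$ is $K_0(\operatorname{mod}\mathcal T)$ and its cokernel is $K_0(\mathcal C)$. The inclusion of $\mathcal T$ induces an isomorphism $K_0^{sp}(\mathcal T)\cong K_0(\mathcal C,\mathbb E_{\mathcal T})$, by [JS, Theorem B] and, in this generality, [OS, Corollary 5.5]. This gives the exact sequence. The last assertion follows from (3) with $\mathcal S=\mathcal S_{\mathcal X}$. ∎

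### 4.3. Examples

1. **Artin algebras.** Let Λ have $s$ simple modules, and let $\mathcal C$ be $K^b(\operatorname{proj}\Lambda)$ or $D^b(\operatorname{mod}\Lambda)$. Let $X$ be any object, with $m$ non-isomorphic indecomposable summands. Theorem C gives $K_0(\mathcal C,\mathbb E_{\operatorname{add}X})\cong\mathbb Z^{m+s}$.

2. **A nonzero kernel.** Let $\mathcal C$ be the category of finite-dimensional $\mathbb Z/2$-graded vector spaces, with Σ the shift. Then $\theta_{sp}\colon\mathbb Z^2\to\mathbb Z^2$ sends both basis vectors to $[k]+[\Sigma k]$. So $W(\mathcal C)\cong\mathbb Z$, and the map β in Theorem B is nonzero.

3. **Exchange matrices.** In the 2-Calabi–Yau setting of [JS, Remark 4.13], let $\mathcal T$ be generated by a cluster tilting object. As computed there, $\theta_{\mathcal T}$ sends each simple module to the difference of the middle terms of its two exchange triangles. So it is the exchange matrix $B$, up to sign, and Theorem D gives $W(\mathcal C)\cong\operatorname{Ker}B$. If $\det B\ne0$, then $\theta_{\mathcal X}$ is injective for every subcategory $\mathcal X$.
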